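\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\title{Weihrauch goes linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{{\mathbb{N}}}
\def\WW{{\mathcal W}}
\def\LL{{\mathcal L}}
\def\UU{{\mathcal U}}
\def\In{\subseteq}
\def\TO{\Longrightarrow}
\def\mto{\rightrightarrows}
\def\imp{\twoheadrightarrow}
\def\id{{\rm id}}
\def\dom{{\rm dom}}
\def\rk{{\rm rk}}
\def\key{{\rm key}}
\def\ch{{\rm ch}}
\def\Sol{{\rm Sol}}
\def\AL{{\sf AL}}
\def\leqT{\leq_{\mathrm{T}}}
\def\nleqT{\not\leq_{\mathrm{T}}}
\def\leqW{\leq_{\mathrm{W}}}
\def\nleqW{\not\leq_{\mathrm{W}}}
\def\lW{<_{\mathrm{W}}}
\def\equivW{\equiv_{\mathrm{W}}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
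\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}


\begin{document}

\begin{abstract}
We prove that intuitionistic linear logic with weakening has an exact model inside the
Weihrauch lattice. In this model the tensor is the product of problems, the bang is
parallelization, and linear implication is the multiplicative implication of Brattka and
Gherardi. The additive connectives are the supremum and infimum within the model.
The result follows from a representation theorem: every countable algebraic model of this
logic is isomorphic to a set of Weihrauch degrees with these operations. As a consequence
we obtain a finite axiomatization of the universal theory of product and parallelization
on the pointed degrees. We also show that the implication obeys the deduction law for all
conclusions exactly when its premise is parallelizable and complete. Finally, we answer
three questions of Brattka and Gherardi on the Brouwer algebra formed by these degrees: it
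has no second smallest element, it is not dense, and it is not isomorphic to the Medvedev
lattice.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Weihrauch reducibility treats mathematical problems as resources. The statement $f\leqW g$
says that one application of $g$ suffices to solve $f$. The product $g\times h$ offers one
application of each factor, and the parallelization $\widehat{g}$ offers countably many
applications side by side. This resembles Girard's linear logic~\cite{Gir87} so closely that
a connection has been suspected since the early days of the subject. Nevertheless, the
survey~\cite[Section~9.1]{BGP21} records that there seems to be no straightforward way to
read the Weihrauch lattice as a model of that logic.

The difficulty lies with implication, which ought to satisfy the \emph{deduction law}
\begin{equation}
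\label{eq:deduction}
(g\multimap f)\leqW h\iff f\leqW g\times h.
\end{equation}
Brattka and Pauly~\cite[Proposition~37]{BP18} showed that no operation satisfies this law
for all problems, and Higuchi and Pauly~\cite{HP13} showed that passing to the parallelized
degrees does not help. Brattka and Gherardi~\cite{BG20} then introduced a multiplicative
implication $g\imp f$. It always satisfies the direction ``$\Longleftarrow$'', and it also
satisfies ``$\TO$'' if $g$ is parallelizable and complete. In this way they obtained a Brouwer
algebra $\WW_{\rm ptW}$, that is, a model of intuitionistic logic. In this algebra $f\times f$ is
equivalent to $f$, so that resources are no longer counted. Their two candidates for a model of
linear logic, which they call a \emph{Troelstra algebra}, both fail, and they raised the
question whether some fragment of the lattice would do. More recently Neumann, Pauly and
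Pradic~\cite{NPP24} described the search for a logic of the Weihrauch degrees as unresolved,
and expressed the hope that the degrees might even be universal for such a logic.

In this article we prove that they are universal for \emph{intuitionistic affine logic} $\AL$,
which is intuitionistic linear logic with weakening, including the exponential. We show that
\emph{every countable algebraic model of $\AL$ is isomorphic to a set $\LL$ of Weihrauch degrees},
with the operations listed in Table~\ref{tab:dictionary}. For $f,g\in\LL$ the
law~\eqref{eq:deduction} holds for every problem $h$ whatsoever.

\begin{table}[htb]
\begin{center}
\begin{tabular}{lll}
connective\quad\ & abstract algebra\quad\ & Weihrauch degrees in $\LL$\\\hline
$\mathbf 1$ & $1$ & the degree of $\id$\\
$\otimes$ & $a\cdot b$ & product $f\times g$\\
$\multimap$ & $b\multimap a$ & multiplicative implication $g\imp f$\\
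$!$ & $!a$ & parallelization $\widehat{f}$\\
$\&,\ \oplus,\ \mathbf 0$ & $\vee,\ \wedge,\ \top$ & supremum, infimum and top of $(\LL,\leqW)$
\end{tabular}
\end{center}
\caption{The interpretation of affine logic}
\label{tab:dictionary}
\end{table}

In particular, there is a single assignment of problems to the propositional variables such that
\[\theta_1,\dots,\theta_n\vdash\psi\text{ is provable in }\AL
\iff\val{\psi}\leqW\val{\theta_1}\times\dots\times\val{\theta_n}.\]
Thus a formula is provable if and only if the problem that it denotes is computable. This is a
counterpart for linear logic of Skvortsova's theorem~\cite{Skv88} that a factor of the Medvedev
lattice captures intuitionistic logic exactly. The same holds for every axiomatic extension of $\AL$.

The result has two restrictions. Weakening is built in, and the additive connectives are computed
in $\LL$ and are not the operations $\sqcup,\sqcap$ of the whole lattice. We show in
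Proposition~\ref{prop:limits} that no exact model can be had for linear logic without
weakening, nor with $\sqcup$ in the role of $\&$.

Several other connections to linear logic are known. Kuyper~\cite{Kuy17} and
Uftring~\cite{Uft21} characterize reductions between definable problems by provability in
affine and linear systems of arithmetic. Categorical descriptions of Weihrauch reducibility are
given in~\cite{TVP22,PP25}. The parallel quotient of Goh, Pauly and Valenti~\cite{GPV24} is a
residual of $\times$ in the direction opposite to~\eqref{eq:deduction}. The closest results on
the laws of the degrees are those of~\cite{NPP24,Pra24}, which concern equations in signatures
without implication and without $\widehat{\ \ }$.

The idea of our construction is as follows. An instance is a countable list of \emph{tokens}, each
of which has a price in the given algebra. Every list acts as an account: whoever pays its total
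price into the account obtains all of its tokens. Payments are made with new tokens that can be
computed from the list. The deduction law depends on the fact that these new tokens reveal nothing
about the old ones, which we achieve by hashing the list with a generic key. A conservation lemma
then shows that no arrangement of accounts yields a token for less than its price.

Three ingredients come from elsewhere. Solution sets that are complements of downward closed sets
of Turing degrees are standard in work on the Medvedev and Muchnik lattices~\cite{Sor96,ST12}.
Turing independent instances and solutions are used in~\cite{NPP24}. Our hash function is a form of
the well-known construction of a perfect set of mutually generic points, which goes back to
Mycielski~\cite{Myc64}.

In section~\ref{sec:monoids} we fix the algebraic notions. Sections~\ref{sec:keys}
and~\ref{sec:tokens} introduce keys and tokens, and section~\ref{sec:payments} contains the
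conservation lemma. We prove the representation theorem in section~\ref{sec:representation} and
draw the logical consequences in section~\ref{sec:logic}. In section~\ref{sec:Brouwer} we return
to the Brouwer algebra $\WW_{\rm ptW}$.

\section{Resource Monoids and Troelstra Algebras}
\label{sec:monoids}

By a \emph{problem} we mean a partial multi-valued map $f:\In\IN^\IN\mto\IN^\IN$. We write
$f\leqW g$ if there are partial computable $K,H$ such that $K(p)\in\dom(g)$ and
$H\langle p,y\rangle\in f(p)$ for all $p\in\dom(f)$ and $y\in g(K(p))$. A problem is
\emph{pointed} if it has a computable instance. The least pointed degree $1$ is the degree of
$\id$. Sequences are coded by $\langle p_0,p_1,\dots\rangle\langle i,m\rangle:=p_i(m)$ with
the Cantor pairing function. Instances and solutions of $f\times g$ are pairs of instances and
solutions of $f$ and $g$, and those of $\widehat f$ are sequences of instances and solutions of
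$f$. We fix a standard numbering $\varphi$ of the partial computable functions on $\IN^\IN$.

\begin{definition}[Multiplicative implication \cite{BG20}]
Let $g$ be pointed. The problem $g\imp f$ has the same domain as $f$, and
$\langle n,k,z\rangle\in(g\imp f)(p)$ holds if and only if $\varphi_k(p)\in\dom(g)$ and
$\varphi_n\langle z,y\rangle\in f(p)$ for all $y\in g(\varphi_k(p))$.
\end{definition}

We use the following results from \cite{BG11} and \cite[Section~7]{BG20}.

\begin{fact}[Product, parallelization and implication]
\label{fact:basic}
Let $f,g,h$ be problems.
\begin{enumerate}
\item The degrees form a commutative monoid under the monotone operation $\times$, with neutral
element $1$. Parallelization is a closure operator with $\widehat{1}\equivW1$,
$\widehat f\times\widehat f\equivW\widehat f$ and
$\widehat{f\times g}\equivW\widehat f\times\widehat g$.
\item For pointed $g$ the degree of $g\imp f$ depends only on the degrees of $f$ and $g$.
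\item For pointed $g$ we have $f\leqW g\times h\TO(g\imp f)\leqW h$.
\end{enumerate}
\end{fact}

The next definition lists the evident laws of the pointed degrees. As in~\cite{BG20}, larger
elements are stronger, so the order is the reverse of logical entailment.

\begin{definition}[Resource monoid]
We call $(A,\leq,\cdot,1,!)$ a \emph{resource monoid} if
\begin{enumerate}
\item $(A,\leq)$ is a partial order with least element $1$,
\item $(A,\cdot,1)$ is a commutative monoid and $\cdot$ is monotone,
\item $!$ is a closure operator with $!1=1$, $!a\cdot{!a}={!a}$ and $!(a\cdot b)={!a}\cdot{!b}$.
\end{enumerate}
An element $e$ is \emph{closed} if $!e=e$. We say that the \emph{implication} $b\multimap a$
exists if there is an element with $(b\multimap a)\leq c\iff a\leq b\cdot c$ for all $c\in A$.
An \emph{affine Troelstra algebra} is a resource monoid that is a lattice with a top element
$\top$ and in which all implications exist.
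\end{definition}

Closed elements are idempotent, and products of closed elements are closed. In an affine
Troelstra algebra we have $!a\cdot{!b}={!(a\vee b)}$. Hence these are precisely the Troelstra
algebras of~\cite{BG20} whose unit is the bottom element, equipped with a storage operator in the
sense of~\cite[Chapter~8]{Tro92}. If no storage operator is given, one can always take $!1:=1$
and $!a:=\top$ for $a\neq1$.

An assignment of elements to the propositional variables extends to a \emph{valuation}
$\val{\cdot}$ of all formulas by Table~\ref{tab:dictionary}. A sequent
$\theta_1,\dots,\theta_n\vdash\psi$ \emph{holds} under this valuation if
$\val\psi\leq\val{\theta_1}\cdots\val{\theta_n}$. We need the usual algebraic soundness and
completeness theorem; see \cite[Chapter~8]{Tro92} and \cite{GJKO07}.

\begin{fact}[Lindenbaum algebra]
\label{fact:Lindenbaum}
Every sequent provable in $\AL$ holds under all valuations in affine Troelstra algebras.
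For every set $T$ of additional axioms, the Lindenbaum algebra of $\AL+T$ is a countable affine
Troelstra algebra. Under its canonical valuation exactly the sequents provable in $\AL+T$ hold.
\end{fact}

\begin{definition}[Troelstra algebra of Weihrauch degrees]
A set $\LL$ of pointed degrees is a \emph{Troelstra algebra of Weihrauch degrees} if it contains
$1$, is closed under $\times$, $\imp$ and parallelization, is a lattice with a top element under
$\leqW$, and satisfies $f\leqW g\times(g\imp f)$ for all $f,g\in\LL$.
\end{definition}

By Fact~\ref{fact:basic} such an $\LL$ is an affine Troelstra algebra, and $g\imp f$ satisfies
\eqref{eq:deduction} for all $f,g\in\LL$ and all problems $h$.

\section{Generic Keys}
\label{sec:keys}

We call a subset of $(2^\IN)^k$ \emph{arithmetically open} if it is the union of an arithmetical
set of basic open sets. A point is \emph{generic} if it lies in all dense arithmetically open sets.
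The components of a generic pair are generic and Turing incomparable~\cite{Joc80}.

We identify binary words with natural numbers by a computable bijection, so that $X\in2^\IN$ is a
labelling of the binary tree. For an \emph{address} $\alpha\in2^\IN$ we define $X[\alpha]\in2^\IN$ by
\[X[\alpha](n):=X(\alpha|_n).\]
The map $(X,\alpha)\mapsto X[\alpha]$ is total and computable. For a finite sequence
$w=(\alpha_1,\dots,\alpha_k)$ of addresses we put $X[w]:=X[\alpha_1]\dots[\alpha_k]$.
It is essential that the following lemma holds for all addresses, including those that depend
on $X$.

\begin{lemma}[Preservation of genericity]
\label{lem:generic}
Let $\alpha,\beta\in2^\IN$.
\begin{enumerate}
\item If $X$ is generic and $\alpha\neq\beta$, then $(X[\alpha],X[\beta])$ is generic.
\item If $(X,X')$ is generic, then so is $(X[\alpha],X')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U\In2^\IN\times2^\IN$ be dense and arithmetically open.

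(1) Choose $m$ with $\alpha|_m\neq\beta|_m$. Let $U'$ be the set of all $X$ such that
$(X[\alpha'],X[\beta'])\in U$ whenever $\alpha'|_m\neq\beta'|_m$. The pairs $(\alpha',\beta')$ in
question form an effectively compact set, so $U'$ is arithmetically open. It suffices to show that
$U'$ is dense. Suppose that the labels of all words of length less than $n$ are prescribed, where
$n\geq m$. For each word $\sigma$ of length $n$ this determines the word $u_\sigma$ formed by the
first $n$ digits of $X[\alpha']$ for any $\alpha'$ extending $\sigma$. Applying the density of
$U$ once for each pair $\sigma\neq\sigma'$, we extend the $u_\sigma$ to words $v_\sigma$ such that
every pair extending $(v_\sigma,v_{\sigma'})$ lies in $U$. Now prescribe
$X(\nu):=v_\sigma(|\nu|)$ for all words $\nu$ that extend $\sigma$ and are shorter than $v_\sigma$.
Then $X[\alpha']$ extends $v_\sigma$ whenever $\alpha'$ extends $\sigma$, and hence $X\in U'$.

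(2) The set of all $(X,X')$ with $(X[\alpha'],X')\in U$ for every $\alpha'$ is arithmetically open.
It is dense by the same argument: for each $\sigma$ in turn we extend $u_\sigma$ and the prescribed
prefix of $X'$ so as to force membership in $U$.
\end{proof}

\begin{lemma}[Hashing]
\label{lem:hash}
Let $R$ be generic and let $v,w$ be finite sequences of addresses with $R[v]\leqT R[w]$. Then $w$
is a prefix of $v$, and all remaining entries of $v$ are computable from $R[w]$. In particular,
$w\mapsto R[w]$ is injective.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:generic} every $R[u]$ is generic. Suppose that $w$ is not a prefix of $v$. If $v$
is a proper prefix of $w$, then we append to $v$ a computable address that differs from the next
entry of $w$; this preserves $R[v]\leqT R[w]$. So we can assume that $v$ and $w$ differ at some
position. We apply Lemma~\ref{lem:generic}~(1) at the first such position and then
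Lemma~\ref{lem:generic}~(2) repeatedly to both components. This shows that $(R[v],R[w])$ is
generic, a contradiction. Injectivity follows.

Now let $v$ consist of $w$ followed by $\alpha_1,\dots,\alpha_k$. The map
$(\beta_1,\dots,\beta_k)\mapsto R[w][\beta_1]\dots[\beta_k]$ is total, injective and computable
from $R[w]$. Hence $\{(\alpha_1,\dots,\alpha_k)\}$ is a $\Pi^0_1$ singleton in $(2^\IN)^k$
relative to $R[w]\oplus R[v]$. Its element is therefore computable from $R[w]$.
\end{proof}

\section{Tokens and Lists}
\label{sec:tokens}

From here to the end of section~\ref{sec:representation} we fix a countable resource monoid $A$,
and we assume that its underlying set is a subset of $\IN$. Nothing about $A$ needs to be
computable. We also fix a generic point $\langle R,G_0,G_1,\dots\rangle\in2^\IN$.

\begin{definition}[Tokens and lists]
The \emph{tokens} form the least subset of $2^\IN$ that is closed under the following rules.
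\begin{enumerate}
\item For each $a\in A$ the \emph{root} $r_a:=R[0^a10^\omega]$ is a token of \emph{price} $a$.
\item A \emph{list} is a point $p=\langle p_0,p_1,\dots\rangle$ such that each entry $p_i$ is either
$0^\omega$ or of the form $0^m1t$ with a token $t$. By $F(p)$ we denote the set of these tokens. If
$F(p)\neq\emptyset$, then the first digit $1$ of $p$ is the first digit $1$ of some entry $0^m1t$,
and we put $\key(p):=t$. In this case, for all $a\in A$ and $n\in\IN$,
\[t(p,a,n):=\key(p)[0^a10^n1p]\]
is a token of \emph{price} $a$. We call it a \emph{child} of $p$.
\end{enumerate}
\end{definition}

Every token has the form $R[w]$, and it determines $w$ by Lemma~\ref{lem:hash}. The roots are the
tokens for which $w$ has length one. For any other token the last entry of $w$ determines $p$, $a$
and $n$. Hence the price $\tau(t)$ is well defined, and each token that is not a root has a unique
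\emph{parent} list. Roots have \emph{rank} $0$. A non-empty list $p$ and all its children have the
rank $\rk(p):=\sup\{\rk(u)+1:u\in F(p)\}$, which is an ordinal.

For a non-empty list $p$ whose first digit $1$ is at position $m$ we define the list
\[\ch_{a,n}(p):=\langle0^m1t(p,a,n),0^\omega,0^\omega,\dots\rangle,\]
and we put $\ch_{a,n}(0^\omega):=0^\omega$. This map is computable on the set of all lists,
uniformly in $a$ and $n$: we copy zeros into the first entry until the key has been located.

A \emph{branch} from a token $t$ is a finite sequence of tokens that starts with $t$, ends with a
root, and in which each token other than the last is followed by a member of its parent list.
Ranks decrease along branches, and there is a branch from every token.

\begin{definition}[Scope]
The \emph{scope} $D(s)$ of a token $s$ is the set of all tokens $t$ such that every branch from
$t$ contains $s$.
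\end{definition}

\begin{lemma}[Scopes]
\label{lem:scope}
Let $s,t$ be tokens.
\begin{enumerate}
\item We have $s\in D(s)$. If $t\neq s$, then $t\in D(s)$ holds if and only if $t$ is a child of a
list $p$ with $F(p)\In D(s)$. In this case $\rk(t)>\rk(s)$ and $D(t)\In D(s)$.
\item If $D(s)\cap D(t)\neq\emptyset$ and $\rk(s)\leq\rk(t)$, then $t\in D(s)$. In particular,
distinct children of a list have disjoint scopes.
\item If $t\leqT s$, then $t\in D(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is immediate from the definition.

(2) Take a branch from some $u\in D(s)\cap D(t)$. The tokens that precede $t$ on it have rank greater
than $\rk(s)$. If we continue them with an arbitrary branch from $t$, then we get a branch from $u$,
which must contain $s$. So every branch from $t$ contains $s$.

(3) We use induction on $\rk(t)$. Let $t=R[v]$ and $s=R[w]$ with $t\neq s$. By Lemma~\ref{lem:hash}
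the sequence $v$ properly extends $w$, and its last entry is computable from $s$. Hence $t$ is a child
of a list $p\leqT s$. All members of $F(p)$ are computable from $s$ and have smaller rank than $t$.
So $F(p)\In D(s)$, and $t\in D(s)$ follows from (1).
\end{proof}

\section{Payments}
\label{sec:payments}

For a finite set $Z$ of tokens let $|Z|$ be the product of their prices, with $|\emptyset|=1$.
An infinite set of tokens can only be paid for with the help of a closed element.

\begin{definition}[Bound]
We say that $c\in A$ \emph{bounds} a set $Y$ of tokens, in symbols $Y\preceq c$, if there are a
finite $Z\In Y$ and a closed $e\in A$ such that $|Z|\cdot e\leq c$ and $\tau(t)\leq e$ for all
$t\in Y\setminus Z$.
\end{definition}

The following properties follow directly from the axioms.
\begin{enumerate}
\item[(B1)] If $Y'\In Y\preceq c\leq c'$, then $Y'\preceq c'$. Also $\{t\}\preceq c\iff\tau(t)\leq c$.
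\item[(B2)] If $Y\preceq c$ and $Y'\preceq c'$, then $Y\cup Y'\preceq c\cdot c'$.
\item[(B3)] A closed $e$ bounds $Y$ if and only if $\tau(t)\leq e$ for all $t\in Y$.
\end{enumerate}

Think of $Y$ as a set of tokens that we own, and of $Q$ as a set of non-empty lists that have already
been paid. The \emph{income} of a token $t$ consists of whatever enters its scope from outside, and
the income of a non-empty list $p$ is that of its children:
\begin{align*}
I(Y,Q,t)&:=D(t)\cap\Big(Y\cup\bigcup\{F(q):q\in Q,\ F(q)\not\In D(t)\}\Big),\\
I(Y,Q,p)&:=\bigcup\{I(Y,Q,t):t\text{ is a child of }p\}.
\end{align*}

\begin{definition}[Payment]
For ordinals $\xi$ let $Q_\xi(Y)$ be the set of non-empty lists $p$ such that every bound of
$I(Y,Q_{<\xi}(Y),p)$ is a bound of $F(p)$, where $Q_{<\xi}(Y):=\bigcup_{\eta<\xi}Q_\eta(Y)$.
Let $Q(Y)$ be the union of all $Q_\xi(Y)$. We say that $Y$ \emph{pays} the lists in $Q(Y)$.
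We write $Y\Vdash t$ if $t\in Y$ or $t\in F(q)$ for some $q\in Q(Y)$.
\end{definition}

We abbreviate $I_Y(\cdot):=I(Y,Q(Y),\cdot)$. By (B1) the sets $Q_\xi(Y)$ increase with $\xi$, so they
stabilize. Hence $Y$ pays $p$ if and only if every bound of $I_Y(p)$ is a bound of $F(p)$.
The next lemma is the core of the construction.

\begin{lemma}[Conservation]
\label{lem:conservation}
If $Y\Vdash s$ and $I_Y(s)\preceq c$, then $\tau(s)\leq c$.
\end{lemma}
\begin{proof}
We first decompose the scope of $s$. Call a non-empty list $q$ \emph{principal} if $F(q)\In D(s)$ and
there is no $t\in D(s)\setminus\{s\}$ with $F(q)\In D(t)$. Call the scopes of the children of principal
lists \emph{blocks}.

The blocks partition $D(s)\setminus\{s\}$. Indeed, they are subsets of $D(s)\setminus\{s\}$ by
Lemma~\ref{lem:scope}~(1). Given $u\in D(s)\setminus\{s\}$, choose $t\in D(s)\setminus\{s\}$ of least
rank with $u\in D(t)$. By Lemma~\ref{lem:scope}~(1) and the minimality of the rank, the parent of $t$
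is principal. If two distinct children $t,t'$ of principal lists had intersecting scopes, say with
$\rk(t')\leq\rk(t)$, then $t\in D(t')$ by Lemma~\ref{lem:scope}~(2), and the parent of $t$ would not
be principal.

It follows that a non-empty list $q'$ with $F(q')\In D(s)$ is either principal or has all its tokens in
a single block. This has two consequences.
\begin{enumerate}
\item[(a)] Let $q$ be principal and $Q'\In Q(Y)$. Then every $u\in I(Y,Q',q)$ lies in $I_Y(s)$ or in
$F(q')$ for some principal $q'\in Q'$.
\item[(b)] The token $s$ lies in $I_Y(s)$ or in $F(q')$ for some principal $q'\in Q(Y)$.
\end{enumerate}
For (a), note that a list which contributes to the income of a block meets this block without being
contained in it. For (b), use $Y\Vdash s$ and the fact that $s$ lies in no block.

For principal $q$ let $N(q)$ be the union of the scopes of its children. Put $\lambda(s):=0$ and
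$\lambda(u):=\rk(q)\geq1$ for $u\in N(q)$. If $q'$ is principal and $u\in F(q')$, then
$\lambda(u)\leq\rk(u)<\rk(q')$. Let $P$ be the set of principal lists in $Q(Y)$. For ordinals
$\rho\geq1$ we consider the sets
\[W_\rho:=\{u\in D(s):\lambda(u)<\rho\}\cap
\Big(I_Y(s)\cup\bigcup\{F(q):q\in P,\ \rk(q)\geq\rho\}\Big).\]
If $\rho$ exceeds all ranks, then $W_\rho=I_Y(s)\preceq c$. Let $\rho\geq1$ be least with
$W_\rho\preceq c$, and let $Z$ and $e$ witness this bound. Let $\mu<\rho$ be the maximum of $\lambda$
on $Z$, with $\mu:=0$ if $Z$ is empty. We claim that
\begin{equation}
\label{eq:claim}
F(q)\preceq|Z\cap N(q)|\cdot e\quad\text{for all }q\in P\text{ with }\mu\leq\rk(q)<\rho.
\end{equation}
We prove this by induction on the least $\xi$ with $q\in Q_\xi(Y)$. By the definition of $Q_\xi(Y)$ it
suffices to show that $\tau(u)\leq e$ for each $u\in I(Y,Q_{<\xi}(Y),q)\setminus Z$. We have
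$\lambda(u)=\rk(q)<\rho$. By (a), either $u\in I_Y(s)$ or $u\in F(q')$ for a principal
$q'\in Q_{<\xi}(Y)$. If $u\in I_Y(s)$ or $\rk(q')\geq\rho$, then $u\in W_\rho\setminus Z$ and so
$\tau(u)\leq e$. Otherwise $\mu\leq\lambda(u)<\rk(q')<\rho$. Then $Z\cap N(q')=\emptyset$, and the
induction hypothesis gives $F(q')\preceq e$. So again $\tau(u)\leq e$, and \eqref{eq:claim} is proved.

Suppose that $\mu>0$. Then
\[W_\mu\In\{u\in W_\rho:\lambda(u)<\mu\}\cup\bigcup\{F(q):q\in P,\ \mu\leq\rk(q)<\rho\}.\]
The first set on the right is bounded by $|\{u\in Z:\lambda(u)<\mu\}|\cdot e$. Only finitely many of
the lists $q$ on the right have $Z\cap N(q)\neq\emptyset$, and for each of them we use the
bound~\eqref{eq:claim}. The tokens of all the other lists are jointly bounded by $e$, by
\eqref{eq:claim} and (B3). The subsets of $Z$ that occur in these bounds are pairwise disjoint, and
$e\cdot e=e$. So (B2) yields $W_\mu\preceq|Z|\cdot e\leq c$, which contradicts the choice of $\rho$.

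Hence $\mu=0$ and $Z\In\{s\}$. By (b), either $s\in W_\rho$, or $s\in F(q')$ for some $q'\in P$ with
$\rk(q')<\rho$. In the latter case $\tau(s)\leq e$ by \eqref{eq:claim}. In both cases $\tau(s)\leq c$.
\end{proof}

Tokens that we acquire within a scope have no effect on what flows into this scope from other lists.

\begin{lemma}[Locality]
\label{lem:locality}
If $V\In D(t)$, then $I_{Y\cup V}(t)\In I_Y(t)\cup V$.
\end{lemma}
\begin{proof}
Say that $u$ lies \emph{above} $t$ if some branch from $u$ contains $t$. Call a list $q$
\emph{exterior} if $F(q)\not\In D(t)$ and some member of $F(q)$ lies above $t$. Let $u$ be a child of
an exterior list. Then $u$ lies above $t$, $\rk(u)>\rk(t)$ and $u\notin D(t)$. Hence
$D(u)\cap D(t)=\emptyset$ by Lemma~\ref{lem:scope}~(2), and all members of $D(u)$ lie above $t$.
Thus $V$ does not meet $D(u)$, and every list that meets $D(u)$ is exterior. By induction on $\xi$ it
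follows that $Q_\xi(Y\cup V)$ and $Q_\xi(Y)$ contain the same exterior lists. This proves the lemma,
since only exterior lists contribute to the income of $t$.
\end{proof}

We can now derive the rules that we need, one for each connective, together with a lower bound.

\begin{proposition}[Rules of payment]
\label{prop:rules}
Let $p$ be a non-empty list and $a,b\in A$. Then $Y$ pays $p$ in each of the following cases:
\begin{enumerate}
\item $F(p)\preceq1$.
\item $F(p)\preceq a\cdot b$, $Y\Vdash t(p,a,0)$ and $Y\Vdash t(p,b,1)$.
\item $F(p)\preceq{!a}$ and $Y\Vdash t(p,a,n)$ for all $n\in\IN$.
\item $b\multimap a$ exists and bounds $F(p)$, and $Y\cup V\Vdash t(p,a,0)$ for some
$V\In D(t(p,a,0))$ with $V\preceq b$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $I_Y(p)\preceq c$ be witnessed by $Z$ and $e$. We have to show that $F(p)\preceq c$. For each child
$t$ of $p$ we have $I_Y(t)\preceq|Z\cap D(t)|\cdot e$, and the sets $D(t)$ are pairwise disjoint.

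(1) This holds since $1\leq c$.

(2) By Lemma~\ref{lem:conservation} we have $a\leq|Z\cap D(t(p,a,0))|\cdot e$ and
$b\leq|Z\cap D(t(p,b,1))|\cdot e$. Hence $a\cdot b\leq|Z|\cdot e\leq c$.

(3) Since $Z$ is finite, it misses $D(t(p,a,n))$ for some $n$. Lemma~\ref{lem:conservation} gives
$a\leq e$, and hence $!a\leq e\leq c$.

(4) By Lemma~\ref{lem:locality} and (B2) we have $I_{Y\cup V}(t(p,a,0))\preceq b\cdot c$.
Lemma~\ref{lem:conservation} gives $a\leq b\cdot c$, and hence $(b\multimap a)\leq c$.
\end{proof}

\begin{corollary}[Lower bound]
\label{cor:lower}
If $V\In D(r_a)$, $V\preceq b$ and $V\Vdash r_a$, then $a\leq b$.
\end{corollary}
\begin{proof}
By induction on $\xi$ and (B3), every list in $Q_\xi(\emptyset)$ contains only tokens of price $1$.
So $I_\emptyset(r_a)\preceq1$, and $I_V(r_a)\preceq b$ by Lemma~\ref{lem:locality}. Now apply
Lemma~\ref{lem:conservation}.
\end{proof}

\section{The Representation Theorem}
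\label{sec:representation}

It remains to turn payments into Turing computations. For finite $E\In\IN$ we write
$R_E:=R\oplus\bigoplus_{j\in E}G_j$. By genericity, $G_j\leqT R_E$ implies $j\in E$. Let $J$ be the
countable set of points that are computable from some $R_E$. We fix an enumeration $(q_j)_{j\in\IN}$
of all lists in $J$, and we put $Y_E:=\bigcup_{j\in E}F(q_j)$. The point $G_j$ serves as a certificate
that one owns the tokens of $q_j$.

\begin{definition}[The problems $S_a$]
For a list $p$ let $\Sol(p)$ be the set of all $y\in\IN^\IN$ such that for every finite $E\In\IN$
\[y\leqT R_E\TO(\forall t\in F(p))\ Y_E\Vdash t.\]
For $a\in A$ the instances of $S_a$ are the lists $p$ with $F(p)\preceq a$, and $S_a(p):=\Sol(p)$.
\end{definition}

Each set $\Sol(p)$ is closed upwards under $\leqT$ and contains all points outside $J$. It shrinks as
$F(p)$ grows, and $G_j\in\Sol(q_j)$ holds for all $j$. Every $S_a$ is pointed, since it has the
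instance $0^\omega$, and $\ch_{a,n}(p)$ is an instance of $S_a$ for every list $p$.

\begin{theorem}[Representation]
\label{thm:representation}
For every countable resource monoid $A$ there are pointed problems $S_a$, $a\in A$, such that for all
$a,b\in A$:
\begin{enumerate}
\item $a\leq b\iff S_a\leqW S_b$,
\item $S_1\equivW\id$,
\item $S_{a\cdot b}\equivW S_a\times S_b$,
\item $S_{!a}\equivW\widehat{S_a}$,
\item $S_{b\multimap a}\equivW(S_b\imp S_a)$, whenever $b\multimap a$ exists in $A$.
\end{enumerate}
The problems can be chosen below the constant problem with any prescribed non-computable value, and in
particular below $\lim$.
\end{theorem}
\begin{proof}
Since $\Sol(0^\omega)=\IN^\IN$, we only need to verify the solutions that we produce for non-empty
lists.

(1) If $a\leq b$, then $S_a$ is a restriction of $S_b$. Conversely, let $K,H$ witness $S_a\leqW S_b$,
and consider the instance $x:=\langle1r_a,0^\omega,0^\omega,\dots\rangle$ of $S_a$. Then $K(x)$ is a
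list that is computable from $r_a\leqT R$, so $K(x)=q_j$ for some $j$. We have $F(q_j)\preceq b$, and
$F(q_j)\In D(r_a)$ by Lemma~\ref{lem:scope}~(3). The point $H\langle x,G_j\rangle$ lies in $\Sol(x)$
and is computable from $R_{\{j\}}$. Hence $F(q_j)\Vdash r_a$, and $a\leq b$ follows from
Corollary~\ref{cor:lower}.

(2) By Proposition~\ref{prop:rules}~(1) every point solves every instance of $S_1$.

(3) For $S_a\times S_b\leqW S_{a\cdot b}$ we interleave the entries of the two given lists. By (B2)
this yields an instance of $S_{a\cdot b}$, and each solution $y$ of it gives the solution
$\langle y,y\rangle$. For the converse we map $p$ to the pair $\ch_{a,0}(p)$, $\ch_{b,1}(p)$, and we
return the pair $y$ of the two solutions. If $y\leqT R_E$, then $Y_E\Vdash t(p,a,0)$ and
$Y_E\Vdash t(p,b,1)$. So $Y_E$ pays $p$ by Proposition~\ref{prop:rules}~(2). Hence $y\in\Sol(p)$.

(4) For $\widehat{S_a}\leqW S_{!a}$ we collect the entries of all given lists in a single list. All its
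tokens have price at most $a$, so it is an instance of $S_{!a}$ by (B3). Each solution $y$ of it gives
the solution $\langle y,y,\dots\rangle$. For the converse we map $p$ to the sequence
$(\ch_{a,n}(p))_{n\in\IN}$, and we return the sequence $y$ of solutions. If $y\leqT R_E$, then
$Y_E\Vdash t(p,a,n)$ for all $n$. So $Y_E$ pays $p$ by Proposition~\ref{prop:rules}~(3).

(5) From $a\leq b\cdot(b\multimap a)$ we obtain $S_a\leqW S_b\times S_{b\multimap a}$ by (1) and (3).
Hence $(S_b\imp S_a)\leqW S_{b\multimap a}$ by Fact~\ref{fact:basic}~(3).

For the converse we map an instance $p$ of $S_{b\multimap a}$ to $x:=\ch_{a,0}(p)$. Given
$\langle n,k,z\rangle\in(S_b\imp S_a)(x)$ we return $\langle p,z\rangle$. To see that this lies in
$\Sol(p)$, let $\langle p,z\rangle\leqT R_E$ and $t:=t(p,a,0)$. The point $\varphi_k(x)$ is an instance
of $S_b$, and
\[\varphi_k(x)\leqT x\leqT t\leqT p\leqT R_E.\]
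So $\varphi_k(x)=q_j$ for some $j$. The set $V:=F(q_j)$ satisfies $V\preceq b$, and $V\In D(t)$ by
Lemma~\ref{lem:scope}~(3). Since $G_j\in S_b(q_j)$, we have $\varphi_n\langle z,G_j\rangle\in\Sol(x)$.
This point is computable from $R_{E\cup\{j\}}$, and therefore $Y_E\cup V\Vdash t$. So $Y_E$ pays $p$
by Proposition~\ref{prop:rules}~(4), as required.

Finally, let $B$ be non-computable. The points that do not compute $B$ form a comeager set, so we can
choose $\langle R,G_0,G_1,\dots\rangle$ among them. Then $B\notin J$, and $B$ solves every instance of
every $S_a$. For $B=\emptyset'$ we obtain $S_a\leqW\lim$.
\end{proof}

\section{The Logic of Product and Parallelization}
\label{sec:logic}

If $A$ is an affine Troelstra algebra, then the degrees of the problems $S_a$ form a lattice isomorphic
to $A$. They also satisfy $S_a\leqW S_b\times(S_b\imp S_a)$. This proves the following.

\begin{corollary}[Universality]
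\label{cor:universality}
Every countable affine Troelstra algebra is isomorphic to a Troelstra algebra of Weihrauch degrees.
\end{corollary}

Together with Fact~\ref{fact:Lindenbaum} we obtain our main result on logic.

\begin{theorem}[Completeness]
\label{thm:completeness}
A sequent is provable in $\AL$ if and only if it holds under all valuations in Troelstra algebras of
Weihrauch degrees. Moreover, for every set $T$ of additional axioms there is one such algebra with one
valuation such that for all formulas
\[\theta_1,\dots,\theta_n\vdash\psi\text{ is provable in }\AL+T
\iff\val\psi\leqW\val{\theta_1}\times\dots\times\val{\theta_n}.\]
In particular, $\psi$ is provable if and only if $\val\psi$ is computable.
\end{theorem}

This covers classical affine logic, {\L}ukasiewicz logic and all intermediate logics. For formulas built
from $\otimes,\multimap,!$ and $\mathbf1$ the value $\val\psi$ does not refer to the algebra at all. It
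is obtained from the problems assigned to the variables by $\times$, $\imp$ and parallelization.

For these formulas there is also a completeness theorem that involves no choice of a fragment. We apply
the usual semantics over an ordered monoid (cf.~\cite{OK85}) to the monoid of all pointed degrees. Let
$\UU$ consist of all upwards closed sets of pointed degrees, ordered by reverse inclusion. We write
${\uparrow}$ for upward closure and put
\begin{gather*}
U\cdot V:={\uparrow}\{f\times g:f\in U,g\in V\},\qquad
!U:={\uparrow}\{\widehat f:f\in U\},\\
V\multimap U:=\{h:(\forall g\in V)\ g\times h\in U\}.
\end{gather*}
By Fact~\ref{fact:basic}~(1) this is an affine Troelstra algebra.

\begin{corollary}[The logic of the Weihrauch monoid]
A sequent in the connectives $\otimes,\multimap,!,\mathbf1$ is provable in $\AL$ if and only if it holds
under all valuations in $\UU$.
\end{corollary}
\begin{proof}
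Soundness is Fact~\ref{fact:Lindenbaum}. The map $f\mapsto{\uparrow}f$ is an order embedding of the
pointed degrees into $\UU$ that preserves the unit, products and parallelization. If $f,g$ belong to a
Troelstra algebra of Weihrauch degrees, then \eqref{eq:deduction} gives
$({\uparrow}g\multimap{\uparrow}f)={\uparrow}(g\imp f)$. So the valuation from
Theorem~\ref{thm:completeness} yields a valuation in $\UU$ under which all unprovable sequents in these
connectives fail.
\end{proof}

Pauly~\cite{Pau20} asked for which fragments of the signature the quantifier-free theory of the
Weihrauch degrees is finitely axiomatizable. For product and parallelization on the pointed degrees we
get a positive answer.

\begin{corollary}[Universal theory]
A universal sentence in $\leqW$, $\times$, $1$ and $\widehat{\ \ }$ is true in the pointed Weihrauch
degrees if and only if it follows from the axioms of resource monoids.
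\end{corollary}
\begin{proof}
The pointed degrees form a resource monoid. A counterexample in any resource monoid lies in a countable
substructure, which embeds into the pointed degrees by Theorem~\ref{thm:representation}.
\end{proof}

We now show that the form of Theorem~\ref{thm:completeness} is forced in three respects. Recall
from~\cite{BP18,BG20} that a solution of the \emph{compositional implication} $g\to f$ at $p$ consists
of an arbitrary instance $q$ of $g$ and a code of a continuous map that sends $g(q)$ into $f(p)$.

\begin{proposition}[Limits of completeness]
\label{prop:limits}
Suppose that $\otimes$ is interpreted by $\times$.
\begin{enumerate}
\item The sequent $\theta\otimes\theta\vdash\theta$ always holds, but it is not a theorem of linear
logic without weakening.
\item If $\&$ is interpreted by $\sqcup$, then
$(\theta\otimes\psi)\mathbin{\&}(\theta\otimes\chi)\vdash\theta\otimes(\psi\mathbin{\&}\chi)$ always
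holds, but it is not a theorem of $\AL$.
\item If $\multimap$ is interpreted by $\to$ on pointed degrees, then
$\theta\multimap(\psi\otimes\psi)\vdash(\theta\multimap\psi)\otimes(\theta\multimap\psi)$ always holds,
but it is not a theorem of $\AL$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1) and (2) we use the known laws $f\leqW f\times f$ and
$f\times(g\sqcup h)\equivW(f\times g)\sqcup(f\times h)$ \cite{BP18}. Inspection of the rules shows that
the two sequents have no cut-free proofs in the respective calculi if $\theta,\psi,\chi$ are distinct
variables.

(3) Given a solution of $g\to(f\times f)$, we keep its instance of $g$ and compose its map with the two
projections. This proves $(g\to f)\times(g\to f)\leqW g\to(f\times f)$. The sequent fails in the chain
$1<b<\top$ with $b\cdot b=\top$ for $\val\theta=b$ and $\val\psi=\top$, since $(b\multimap\top)=b$.
\end{proof}

Brattka and Gherardi~\cite[Section~8]{BG20} proposed to look for Troelstra algebras among the fragments
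on which $\times$ agrees with the compositional product, whose implication is $\to$. By (3) no such
fragment gives an exact model with this implication. What makes $\imp$ different is that its instance of
$g$ has to be computable from the input, and this is what Lemma~\ref{lem:scope}~(3) exploits.

\section{The Brouwer Algebra Revisited}
\label{sec:Brouwer}

For $p\in\IN^\IN$ let $p-1$ be the finite or infinite sequence obtained by deleting all zeros and
subtracting one from the other digits. Up to equivalence, the \emph{completion} of $g$ is the total problem
with $\overline g(p)=\{y:y-1\in g(p-1)\}$ if $p-1\in\dom(g)$, and $\overline g(p)=\IN^\IN$ otherwise. Any
partial computation can be made total by \emph{padding}, that is, by adding one to its output digits and
writing zeros while waiting. The Brouwer algebra $\WW_{\rm ptW}$ of~\cite{BG20} can be identified with the
degrees of the form $\widehat{\overline g}$, ordered by $\leqW$, with a top element attached. These are the
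parallelizable complete degrees, and they are closed under the infimum $\sqcap$.

In Theorem~\ref{thm:representation} the deduction law holds for conclusions from the given algebra. If we
demand it for all conclusions, then we recover exactly $\WW_{\rm ptW}$. So the two closure operators
of~\cite{BG20} are necessary as well as sufficient.

\begin{theorem}[Unrestricted deduction]
\label{thm:deduction}
A pointed problem $g$ satisfies $f\leqW g\times(g\imp f)$ for all problems $f$ if and only if
$g\equivW\widehat{\overline g}$.
\end{theorem}
\begin{proof}
The direction ``$\Longleftarrow$'' is proved in~\cite[Section~7]{BG20}. For the converse let
$V(p):=\{k:\varphi_k(p)\in\dom(g)\}$, which is infinite as $g$ is pointed. Consider any function
$\kappa:\IN^\IN\to\IN$ with $\kappa(ip)\in V(p)$ for all $i\in\IN$ and $p\in\IN^\IN$, and put
\[f_\kappa(ip):=\{kz:k=\kappa(ip),\ z\in g(\varphi_k(p))\}.\]
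Then $(g\imp f_\kappa)\leqW\kappa$, and so $f_\kappa\leqW g\times\kappa$ by assumption. We claim that there
are computable $K,H$ such that for all $p$
\begin{equation}
\label{eq:uniform}
K(p)\in\dom(g)\text{ and }(\forall k\in V(p))(\forall y\in g(K(p)))\ H(p,y,k)\in g(\varphi_k(p)).
\end{equation}

Suppose not. We construct $\kappa$ by finite extensions such that $f_\kappa\nleqW g\times\kappa$. At each
stage we treat one candidate reduction, which on input $x$ queries $g$ at $K_1(x)$ and $\kappa$ at $K_2(x)$
and then applies $H_1$. Choose $i$ such that $\kappa$ is not yet defined at any point $ip$. We can assume that
$K_1(ip)\in\dom(g)$ and that $K_2(ip)$ is defined for all $p$, since otherwise the candidate fails anyway.

If $K_2(x)\neq x$ for some $x=ip$, then we give $\kappa$ an admissible value at $K_2(x)$ unless it has one.
We pick $y\in g(K_1(x))$ and choose $\kappa(x)\in V(p)$ different from the first digit of
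$H_1(x,y,\kappa(K_2(x)))$, if that is defined. Otherwise $K_2(ip)=ip$ for all $p$. Since
\eqref{eq:uniform} fails, there are $p$, $k\in V(p)$ and $y\in g(K_1(ip))$ such that $H_1(ip,y,k)$ is not of
the form $kz$ with $z\in g(\varphi_k(p))$. Then we put $\kappa(ip):=k$. In either case the candidate fails for
every extension of $\kappa$. After all stages we extend $\kappa$ to a total admissible function and obtain a
contradiction.

Now choose a computable sequence $(k_n)$ with $\varphi_{k_n}\langle p_0,p_1,\dots\rangle=p_n-1$ whenever
$p_n-1$ is infinite. Given an instance $p$ of $\widehat{\overline g}$ and some $y\in g(K(p))$, the padded
computations of $H(p,y,k_n)$ for $n\in\IN$ form a solution. Hence $\widehat{\overline g}\leqW g$.
\end{proof}

We finish with the structural questions in~\cite[Section~9]{BG20}. Lempp, Miller, Pauly, Soskova and
Valenti~\cite{LMPSV24} proved that the pointed Weihrauch degrees are dense. The Brouwer algebra behaves
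differently.

\begin{theorem}[Structure of the Brouwer algebra]
\label{thm:structure}
\
\begin{enumerate}
\item $\WW_{\rm ptW}$ has no second smallest element. Hence it is not isomorphic to the Medvedev lattice,
not even as a partial order.
\item $\WW_{\rm ptW}$ is not dense.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) For $x\in\IN^\IN$ let $h_x$ be the non-computable problem whose only instance is $x$ and whose only
solution is the Turing jump $x'$. Suppose that $f\leqW\widehat{\overline{h_x}}$ for all $x$. Then a single
pair $K,H$ witnesses this for uncountably many $x$. Given $p\in\dom(f)$, choose one of these $x$ with
$x\nleqT p$. No component $q$ of $K(p)$ satisfies $q-1=x$, so $0^\omega$ is a valid answer. Hence
$H\langle p,0^\omega\rangle\in f(p)$ for all $p\in\dom(f)$, and $f$ is computable. In contrast, the set of
non-computable points has the second smallest Medvedev degree~\cite{Sor96}.

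(2) Let $c$ be the total problem whose solutions, for any instance, are the non-computable points. It is
parallelizable and complete~\cite[Section~8]{BG20}. Let $m(p):=\{0\}$ if $p$ is non-computable, and
$m(p):=\{e+1:e\text{ is an index of }p\}$ otherwise. From an index of $p$ we can compute an index of $p-1$.
So every computable instance of $\widehat{\overline m}$ has a computable solution, and therefore
$d:=c\sqcap\widehat{\overline m}\lW c$. We show that $f\leqW d$ holds whenever
$f\equivW\widehat{\overline f}$ and $f\lW c$.

Since $c\nleqW f$, every computable instance of $f$ has a computable solution. The same then holds for
$\widehat{\overline f}$. We apply this to the instance whose $e$-th component is the padded output of the
$e$-th program. This yields a computable sequence $(s_e)$ with $s_e-1\in f(p)$ whenever $e$ is an index of
$p\in\dom(f)$. If $H$ is the outer function of a reduction $f\leqW c$, then $H\langle p,p\rangle\in f(p)$
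for all non-computable $p\in\dom(f)$. The two cases together give $f\leqW m$, and hence $f\leqW d$.
So no element of $\WW_{\rm ptW}$ lies strictly between $d$ and $c$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The Weihrauch lattice contains every countable model of intuitionistic affine logic, with product,
multiplicative implication and parallelization in their intended roles. The absence of a global implication
therefore does not prevent an exact correspondence with this logic. Theorem~\ref{thm:deduction} explains why
the global approach led to intuitionistic logic: a premise for which $\imp$ obeys the deduction law without
restriction already absorbs all of its copies.

Several questions remain. Our problems are purpose-built and are trivial on computable instances. Which
Troelstra algebras are formed by problems from analysis or combinatorics? Our construction also depends on
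restricted domains, since hashing needs a genuine key. Which logic does one obtain from complete problems?
We do not know whether $\oplus$ alone can be interpreted by $\sqcap$ or by the sum $+$ in an exact model.
Finally, is there an analogous representation theorem for the compositional product and its implication?

\begin{thebibliography}{99}

\bibitem{BG11}
V.~Brattka and G.~Gherardi.
Weihrauch degrees, omniscience principles and weak computability.
\emph{J. Symb. Log.}, 76(1):143--176, 2011.

\bibitem{BG20}
V.~Brattka and G.~Gherardi.
Weihrauch goes Brouwerian.
\emph{J. Symb. Log.}, 85(4):1614--1653, 2020. arXiv:1809.00380.

\bibitem{BGP21}
V.~Brattka, G.~Gherardi and A.~Pauly.
Weihrauch complexity in computable analysis.
In \emph{Handbook of Computability and Complexity in Analysis}, pages 367--417. Springer, 2021.
Section numbers refer to arXiv:1707.03202.

\bibitem{BP18}
V.~Brattka and A.~Pauly.
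On the algebraic structure of Weihrauch degrees.
\emph{Log. Methods Comput. Sci.}, 14(4:4), 2018.

\bibitem{GJKO07}
N.~Galatos, P.~Jipsen, T.~Kowalski and H.~Ono.
\emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}. Elsevier, 2007.

\bibitem{Gir87}
J.-Y. Girard.
Linear logic.
\emph{Theoret. Comput. Sci.}, 50:1--101, 1987.

\bibitem{GPV24}
J.~L. Goh, A.~Pauly and M.~Valenti.
The weakness of finding descending sequences in ill-founded linear orders.
arXiv:2401.11807, 2024.

\bibitem{HP13}
K.~Higuchi and A.~Pauly.
The degree structure of Weihrauch reducibility.
\emph{Log. Methods Comput. Sci.}, 9(2:02), 2013.

\bibitem{Joc80}
C.~G. Jockusch, Jr.
Degrees of generic sets.
In \emph{Recursion Theory: its Generalisations and Applications}, pages 110--139.
Cambridge University Press, 1980.

\bibitem{Kuy17}
R.~Kuyper.
On Weihrauch reducibility and intuitionistic reverse mathematics.
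\emph{J. Symb. Log.}, 82(4):1438--1458, 2017.

\bibitem{LMPSV24}
S.~Lempp, J.~S. Miller, A.~Pauly, M.~I. Soskova and M.~Valenti.
Minimal covers in the Weihrauch degrees.
arXiv:2311.12676, 2023.

\bibitem{Myc64}
J.~Mycielski.
Independent sets in topological algebras.
\emph{Fund. Math.}, 55:139--147, 1964.

\bibitem{NPP24}
E.~Neumann, A.~Pauly and C.~Pradic.
The equational theory of the Weihrauch lattice with multiplication.
arXiv:2403.13975, 2024.

\bibitem{OK85}
H.~Ono and Y.~Komori.
Logics without the contraction rule.
\emph{J. Symb. Log.}, 50(1):169--201, 1985.

\bibitem{Pau20}
A.~Pauly.
An update on Weihrauch complexity, and some open questions.
arXiv:2008.11168, 2020.

\bibitem{Pra24}
C.~Pradic.
The equational theory of the Weihrauch lattice with (iterated) composition.
arXiv:2408.14999, 2024.

\bibitem{PP25}
C.~Pradic and I.~Price.
Weihrauch problems as containers.
arXiv:2501.17250, 2025.

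\bibitem{Skv88}
E.~Z. Skvortsova.
A faithful interpretation of the intuitionistic propositional calculus by means of an initial segment
of the Medvedev lattice.
\emph{Sibirsk. Mat. Zh.}, 29(1):171--178, 1988.

\bibitem{Sor96}
A.~Sorbi.
The Medvedev lattice of degrees of difficulty.
In \emph{Computability, Enumerability, Unsolvability}, pages 289--312. Cambridge University Press, 1996.

\bibitem{ST12}
A.~Sorbi and S.~A. Terwijn.
Intuitionistic logic and Muchnik degrees.
\emph{Algebra Universalis}, 67:175--188, 2012.

\bibitem{Tro92}
A.~S. Troelstra.
\emph{Lectures on Linear Logic}. CSLI Lecture Notes 29, Stanford, 1992.

\bibitem{TVP22}
D.~Trotta, M.~Valenti and V.~de~Paiva.
Categorifying computable reducibilities.
arXiv:2208.08656, 2022.

\bibitem{Uft21}
P.~Uftring.
The characterization of Weihrauch reducibility in systems containing
$\text{E-PA}^\omega+\text{QF-AC}^{0,0}$.
\emph{J. Symb. Log.}, 86(1):224--261, 2021.

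\end{thebibliography}

\end{document}
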